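# On Probabilistic Applicative Bisimulation: Full Abstraction by Induction on Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crubillé and Dal Lago showed that applicative bisimilarity is fully abstract for a typed, call-by-value, probabilistic λ-calculus. We give a short, elementary proof, which uses no Howe's method, no flow or coupling argument, and no testing theorem. It also reveals that the theorem, as printed, fails at list types. We prove the printed statement at exactly the types where it is true, and at all types once two transitions on lists are corrected.

## 1 Introduction

A program which tosses coins has a distribution of results. When the results are themselves functions, comparing two programs means comparing two distributions up to the very equivalence being defined. Abramsky's applicative bisimulation [1], combined with Larsen and Skou's probabilistic bisimulation [13], resolves this circularity by coinduction [8]. Crubillé and Dal Lago [5] proved that in $\mathsf{PCFL}_\oplus$, a call-by-value PCF with lazy pairs, lazy lists and fair choice, the resulting relation coincides with context equivalence.

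Both halves of their proof use substantial tools. Soundness goes through Howe's method [12], whose key lemma requires the Max-Flow Min-Cut Theorem. Completeness goes through the characterization of bisimilarity by tests for labelled Markov processes [4]. Howe's method has since been made abstract [7, 16], but the Howe extension and its key lemma remain. The testing theorem has an elementary proof for finite-state systems [10], which does not cover the infinite chain of programs. The closest work to ours is by Curzi and Pagani [6], who treat head reduction in the untyped calculus. They replace Howe's method by a context lemma, and show directly that context equivalence is a bisimulation. They still use the probability assignments of [8], and they rely on a separation theorem.

In this paper, full abstraction follows from three facts about one relation: $L\approx L'$ if the programs $L$ and $L'$ converge with the same probability in all *evaluation* contexts.

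- The relation $\approx$ determines context equivalence (Lemma 1).
- It contains every bisimulation (Lemma 3).
- It is itself a bisimulation (Lemma 5).

Technically, the first fact is a CIU theorem, and we prove it with the decorated holes of Mason and Talcott [14]. Probabilistic results of this kind are known [3, 11, 17]. The second replaces one active occurrence of a variable at a time, as in Milner's context lemma [15], inside an induction on types. The third is an instance of the classical principle that a multiplicative family of functions which separates points determines measures. That principle lies behind testing [4], and is applied to context equivalence in [2]. Our contribution is this arrangement, and in particular Lemma 3. All three facts are proved in full.

One point about the statement needs care. The transition system of [5] can read the head of a list without evaluating its tail, and the language cannot. So completeness, read literally, is false for lists. We prove the printed theorem wherever it is true. We also prove it at all types under either natural repair: correcting the two list transitions, or adding the two missing projections to the language.

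## 2 Two Motivating Examples

Let $\Omega$ be a divergent program and $I$ the identity on booleans, and put
$$A=\lambda y.(\Omega\oplus I),\qquad A_0=\lambda y.\Omega,\qquad A_1=\lambda y.I .$$
Applied to one argument, both $A$ and $A_0\oplus A_1$ converge with probability $\frac12$. A call-by-value context can, however, evaluate its hole once and call the result twice. The probabilities then become $\frac14$ and $\frac12$. Observations on values can thus be *multiplied*, and completeness will follow from this.

Now consider $\underline 0::\Omega$ and $\underline 1::\Omega$. The only list destructor is $\mathsf{case}$, which evaluates both head and tail before entering its branch (rule $b_{case}$ in [5, Figure 2]). It therefore diverges on both lists. Yet the action $\mathit{hd}$ of [5, Section 4.2] takes one list to $\underline 0$ and the other to $\underline 1$. Section 4.3 confirms that these lists are context equivalent without being bisimilar.

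## 3 Programs and Their Operational Semantics

### 3.1 Terms and Types

The types, terms and values of $\mathsf{PCFL}_\oplus$ are
$$
\begin{aligned}
\sigma,\tau::={}&\mathbf{bool}\mid\mathbf{int}\mid\sigma\to\tau\mid\sigma\times\tau\mid[\sigma];\\
M,N::={}&V\mid MN\mid M\oplus N\mid M\ \mathsf{op}\ N\mid\mathsf{fst}\,M\mid\mathsf{snd}\,M\mid\mathsf{if}\ M\ \mathsf{then}\ N\ \mathsf{else}\ N\\
&\mid\mathsf{case}\ M\ \mathsf{of}\ \{\mathsf{nil}\to N\mid h::t\to N\};\\
V,W::={}&x\mid\underline n\mid\underline b\mid\mathsf{nil}\mid\lambda x.M\mid\mathsf{fix}\,x.M\mid\langle M,N\rangle\mid M::N .
\end{aligned}
$$
Here $\mathsf{op}$ ranges over finitely many arithmetic operators, including equality. We call $\underline n$, $\underline b$ and $\mathsf{nil}$ *constants*. Counting variables as values is a convenience which does not affect closed terms.

The typing rules are the usual simple ones, with $\mathsf{fix}$ restricted to function types. All terms and contexts below come with a typing. A *program* is a closed term, and $\mathcal V^\sigma$ is the set of closed values of type $\sigma$. A *$\Gamma$-closure* $\xi$ maps each variable $x:\tau$ of $\Gamma$ into $\mathcal V^\tau$, and $M\xi$ is the corresponding instance of $M$. The program $\Omega=(\mathsf{fix}\,x.x)\,\underline 0$ has every type, and no $\mathcal V^\sigma$ is empty.

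### 3.2 Operational Semantics

*Evaluation contexts* are given by
$$E::=[\cdot]\mid EM\mid VE\mid E\ \mathsf{op}\ M\mid V\ \mathsf{op}\ E\mid\mathsf{fst}\,E\mid\mathsf{snd}\,E\mid\mathsf{if}\ E\ \ldots\mid\mathsf{case}\ E\ \ldots$$
The *redexes* and their *reducts* are
$$
\begin{gathered}
(\lambda x.M)V\to M[V/x],\qquad(\mathsf{fix}\,x.M)V\to M[\mathsf{fix}\,x.M/x]\,V,\qquad M\oplus N\to M,N,\\
\mathsf{fst}\langle M,N\rangle\to M,\qquad\mathsf{snd}\langle M,N\rangle\to N,\\
\mathsf{case}\ H::T\ \mathsf{of}\ \{\mathsf{nil}\to M\mid h::t\to N\}\to(\lambda h.\lambda t.N)\,H\,T,
\end{gathered}
$$
together with the evident rules for $\mathsf{op}$, $\mathsf{if}$ and $\mathsf{case}$ on constants. Reduction takes place inside evaluation contexts. It preserves types and commutes with the substitution of values for variables.

By structural induction, every term has one of three forms:

- it is a value;
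- it is $E[R]$ with $R$ a redex;
- it is *blocked* on a free variable $x$. This means that it is $E[xV]$, $E[\mathsf{fst}\,x]$, $E[\mathsf{snd}\,x]$ or $E[\mathsf{case}\ x\ldots]$, or that $x$ has ground type and is an operand of the next $\mathsf{if}$ or $\mathsf{op}$.

A program which is not a value is $E[R]$ in a unique way, and it moves to one of its reducts, chosen uniformly. Let $[\![M]\!](V)$ be the probability that $M$ ends in $V$. Let $p(M)$ be the probability that it ends at all, and $p_n(M)$ the probability that it does so in fewer than $n$ steps. Thus $p_0=0$, and $p_n$ increases to $p$. If $M\to M_1,\ldots,M_m$, then
$$p_{n+1}(M)=\frac1m\sum_i p_n(M_i),\qquad p(M)=\frac1m\sum_i p(M_i).\tag{1}$$
A terminating run of $E[M]$ consists of a run of $M$ to some $V$, followed by a run of $E[V]$. Hence
$$p(E[M])=\sum_V[\![M]\!](V)\,p(E[V]),\qquad p_n(E[M])\le\sum_V[\![M]\!](V)\,p_n(E[V]).\tag{2}$$

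This is the small-step presentation of the big-step semantics in [5, Figure 2]. The two agree for the usual reasons (cf. [9]): splitting runs as in (2) validates each big-step rule, and the big-step semantics is invariant under reduction.

### 3.3 Context Equivalence

**Definition 1.** Let $\Gamma\vdash M,N:\sigma$. We write $M\le N$ if $p(C[M])\le p(C[N])$ for every context $C$ which binds $\Gamma$ and turns both terms into programs. *Context equivalence* $M\equiv N$ means $M\le N$ and $N\le M$. For programs $L,L'$ of type $\sigma$, we write $L\approx L'$ if $p(E[L])=p(E[L'])$ for every closed evaluation context $E$ with a hole of type $\sigma$.

**Lemma 1 (Context Lemma).** *Let $\Gamma\vdash M,N:\sigma$. Then $M\le N$ iff $p(E[M\xi])\le p(E[N\xi])$ for all closed $E$ and all $\Gamma$-closures $\xi$. In particular, $M\equiv N$ iff $M\xi\approx N\xi$ for all $\xi$.*

*Proof.* Let $\Gamma=x_1:\tau_1,\ldots,x_k:\tau_k$. For the forward implication, use the context $E[(\lambda x_1\ldots\lambda x_k.[\cdot])\,\xi(x_1)\cdots\xi(x_k)]$.

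For the converse, extend the syntax by non-values $X(\bar V)$ of type $\sigma$, where $\bar V$ is a tuple of values of types $\tau_1,\ldots,\tau_k$. Substitution acts on $\bar V$. For an extended term $P$, obtain $P^M$ by replacing each $X(\bar V)$ with $M[\bar V/\bar x]$, innermost first, and define $P^N$ likewise. These operations commute with the substitution of values. They therefore preserve values, evaluation contexts, redexes and reducts. Since $C[M]=C[X(\bar x)]^M$, and similarly for $N$, it suffices to prove
$$p_n(P^M)\le p(P^N)\quad\text{for all closed }P.$$
We use induction on $n$, and then on the number of occurrences of $X$ in $P$ which are not inside a value. The case $n=0$ is trivial. Otherwise there are three cases.

- If $P$ is a value, the right-hand side is $1$.
- If $P=E[R]$ has reducts $P_i$, then $P^M$ has reducts $P_i^M$ and $P^N$ has reducts $P_i^N$. Apply (1) and the induction hypothesis.
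- If $P=E[X(\bar V)]$, put $Q=E[M[\bar V/\bar x]]$. Then $Q^M=P^M$, and $Q$ has one occurrence fewer outside values. The induction hypothesis and then the assumption give
$$p_n(P^M)\le p(Q^N)=p\big(E^N[M[\bar V^N/\bar x]]\big)\le p\big(E^N[N[\bar V^N/\bar x]]\big)=p(P^N).\qquad\square$$

## 4 Applicative Bisimulation

### 4.1 Two Labelled Markov Chains

**Definition 2** ([5]). The chain $\mathcal M_\oplus$ has a state $(M,\sigma)$ for each program $M$ of type $\sigma$, and a separate state $(\hat V,\sigma)$ for each $V\in\mathcal V^\sigma$. We omit the types from the notation. Under the label $\mathit{eval}$, the state $M$ moves to $\hat V$ with probability $[\![M]\!](V)$. All other transitions have probability $1$:

- Every state has a loop labelled by its type.
- If $V$ is a constant, $\hat V$ has a loop labelled by that constant.
- If $V:\rho\to\tau$ and $U\in\mathcal V^\rho$, then $\hat V$ moves under the label $U$ to the reduct of $VU$.
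- If $V=\langle M,N\rangle$, then $\hat V$ moves under $\mathit{fst}$ to $M$ and under $\mathit{snd}$ to $N$.
- If $V=H::T$, then $\hat V$ moves under $\mathit{hd}$ to $H$ and under $\mathit{tl}$ to $T$.

**Definition 3.** The *corrected* chain $\mathcal M'_\oplus$ differs only in the last clause. The targets there become $\mathsf{hd}[V]$ and $\mathsf{tl}[V]$, where
$$\mathsf{hd}=\mathsf{case}\ [\cdot]\ \mathsf{of}\ \{\mathsf{nil}\to\Omega\mid h::t\to h\},\qquad\mathsf{tl}=\mathsf{case}\ [\cdot]\ \mathsf{of}\ \{\mathsf{nil}\to\Omega\mid h::t\to t\}.$$

These are the very contexts by which [5, Section 5.3] implements the two actions.

**Definition 4.** A *bisimulation* is an equivalence relation on states such that related states enter each class, under each label, with the same probability. Terms $\Gamma\vdash M,N:\sigma$ are *bisimilar* if, for every $\Gamma$-closure $\xi$, some bisimulation relates $M\xi$ and $N\xi$.

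### 4.2 Bisimulations Are Sound

Fix a bisimulation $\sim$ on either chain. By a *class of values* we mean a class of the relation $\hat V\sim\hat W$ on some $\mathcal V^\sigma$.

**Lemma 2.**

1. *If $L\sim L'$, then $[\![L]\!](K)=[\![L']\!](K)$ for every class of values $K$.*
2. *Let $\hat V\sim\hat W$. If one of $V,W$ is a constant, then $V=W$. The successors of $\hat V$ and $\hat W$ under a common label are related.*
3. *If $\widehat{H::T}\sim\widehat{H'::T'}$, then $[\![H]\!](K)\,[\![T]\!](K')=[\![H']\!](K)\,[\![T']\!](K')$ for all classes of values $K,K'$.*

*Proof.* Points 1 and 2 are read off the definitions, and in $\mathcal M_\oplus$ they imply point 3. For $\mathcal M'_\oplus$, note that $[\![\mathsf{hd}[H::T]]\!]=p(T)[\![H]\!]$ and $[\![\mathsf{tl}[H::T]]\!]=p(H)[\![T]\!]$. So points 1 and 2 give
$$p(T)[\![H]\!](K)=p(T')[\![H']\!](K),\qquad p(H)[\![T]\!](K')=p(H')[\![T']\!](K').$$
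Summing the first equation over $K$ shows that $p(H)p(T)$ and $p(H')p(T')$ are the same number $m$. If $m>0$, multiply the two equations and divide by $m$. If $m=0$, both sides of point 3 vanish. $\square$

We need one remark about sums. Suppose that subdistributions $\mu,\nu$ give the same mass to each class of an equivalence relation. Suppose that $f,g$ take values in $[0,1]$, and that $f(a)\le g(b)$ whenever $a$ and $b$ are equivalent. Then $\sup f\le\inf g$ on each class, and therefore
$$\sum_a\mu(a)f(a)\le\sum_b\nu(b)g(b).\tag{3}$$

**Lemma 3.** *If $L\sim L'$ are programs of type $\sigma$, then $L\approx L'$.*

*Proof.* We use induction on $\sigma$. Let $\Delta$ be any typing context whose types are subexpressions of $\sigma$, with $\sigma$ itself allowed. Let $P$ be a term of any type under $\Delta$. Let $\xi,\zeta$ be $\Delta$-closures with $\widehat{\xi(x)}\sim\widehat{\zeta(x)}$ for all $x$. We claim that
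$$p_n(P\xi)\le p(P\zeta).\tag{4}$$
This suffices. Taking $P=E[x]$ gives $p(E[V])\le p(E[W])$ whenever $\hat V\sim\hat W$ at type $\sigma$. Then (2), Lemma 2.1 and (3) give $p(E[L])\le p(E[L'])$, and $\sim$ is symmetric.

We prove (4), for all $\Delta,P,\xi,\zeta$ at once, by an inner induction on $n$. The case $n=0$ is trivial, so consider $n+1$. If either closure sends a variable to a constant, the other sends it to the same constant, and we substitute that constant into $P$. We may thus assume that every variable stands for a function, a pair or a nonempty list. Four cases remain.

- **$P$ is a value.** Then $p(P\zeta)=1$.

- **$P=E[R]$ has reducts $P_i$.** Then $P\xi$ has reducts $P_i\xi$ and $P\zeta$ has reducts $P_i\zeta$. Apply (1) and the inner hypothesis.

- **$P=E[D[x]]$, where $D$ is $[\cdot]U$ for a value $U$, or $\mathsf{fst}\,[\cdot]$, or $\mathsf{snd}\,[\cdot]$.** Let $V=\xi(x)$ and $W=\zeta(x)$. Let $Q$ and $Q'$ be the reducts of the possibly open redexes $D[V]$ and $D[W]$. Then $P\xi\to E[Q]\xi$ and $P\zeta\to E[Q']\zeta$.

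  The programs $Q\zeta$ and $Q'\zeta$ are the successors of $\hat V$ and $\hat W$ under one and the same label, namely $U\zeta$, $\mathit{fst}$ or $\mathit{snd}$. So $Q\zeta\sim Q'\zeta$. Their type is a proper subexpression of $\sigma$, so $Q\zeta\approx Q'\zeta$ by the outer hypothesis. Applying the inner hypothesis to $E[Q]$, we get
$$p_{n+1}(P\xi)=p_n(E[Q]\xi)\le p(E[Q]\zeta)=p(E[Q']\zeta)=p(P\zeta).$$

- **$P=E[\mathsf{case}\ x\ \mathsf{of}\ \{\mathsf{nil}\to M\mid h::t\to N\}]$, with $x:[\rho]$ and $h,t$ fresh.** Let $\xi(x)=H::T$ and $\zeta(x)=H'::T'$. For $U\in\mathcal V^\rho$ and $Z\in\mathcal V^{[\rho]}$, put
$$f(U,Z)=p_n\big(E[N]\,\xi[h\mapsto U,t\mapsto Z]\big),\qquad g(U,Z)=p\big(E[N]\,\zeta[h\mapsto U,t\mapsto Z]\big).$$
  Both $\rho$ and $[\rho]$ are subexpressions of $\sigma$. So the inner hypothesis gives $f(U,Z)\le g(U',Z')$ whenever $\hat U\sim\hat U'$ and $\hat Z\sim\hat Z'$. Reducing the $\mathsf{case}$, and using (2) for the head and then for the tail, we get
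$$p_{n+1}(P\xi)\le\sum_{U,Z}[\![H]\!](U)[\![T]\!](Z)\,f(U,Z)\le\sum_{U,Z}[\![H']\!](U)[\![T']\!](Z)\,g(U,Z)=p(P\zeta).$$
  The middle inequality is (3), which applies by Lemma 2.3. $\square$

Lemmas 1 and 3 together give:

**Theorem 1 (Soundness).** *In either chain, bisimilar terms are context equivalent.*

### 4.3 Back to the Lists

Let $H_1,H_2$ be programs of the same type, and let $V_i=H_i::\Omega$. The programs $\mathsf{hd}[V_i]$ and $\mathsf{tl}[V_i]$ all diverge. So the equivalence whose only nontrivial classes are
$$\{V_1,V_2\},\quad\{\hat V_1,\hat V_2\},\quad\{\mathsf{hd}[V_1],\mathsf{hd}[V_2]\},\quad\{\mathsf{tl}[V_1],\mathsf{tl}[V_2]\}$$
is a bisimulation on $\mathcal M'_\oplus$. By Theorem 1, $V_1\equiv V_2$. On the other hand, a bisimulation on $\mathcal M_\oplus$ which relates $V_1$ and $V_2$ must relate $H_1$ and $H_2$. This is impossible for $\underline 0$ and $\underline 1$, and also for $\Omega$ and any value.

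## 5 Full Abstraction

### 5.1 Evaluation Contexts Induce a Bisimulation

**Lemma 4.** *If $L\approx L'$ at type $\sigma$, then $[\![L]\!](K)=[\![L']\!](K)$ for every $\approx$-class $K\subseteq\mathcal V^\sigma$.*

*Proof.* For each closed $E$ define $f_E:\mathcal V^\sigma\to[0,1]$ by $f_E(V)=p(E[V])$. We have $f_{[\cdot]}=1$. By (2),
$$f_E\cdot f_{E'}=f_{E''}\quad\text{for}\quad E''=\big(\lambda x.(\lambda y.E'[x])\,E[x]\big)[\cdot].$$
So every polynomial $g$ in the $f_E$ is a linear combination of them. By (2) and $L\approx L'$, it satisfies
$$\sum_V[\![L]\!](V)\,g(V)=\sum_V[\![L']\!](V)\,g(V).$$
There are countably many $f_E$, which we list as $f_1,f_2,\ldots$ Pick $V_0\in K$ and take
$$g_n=\prod_{i\le n}\Big(1-\big(f_i-f_i(V_0)\big)^2\Big)^{n}.$$
Then $0\le g_n\le1$, and $g_n=1$ on $K$. If $V\notin K$, then $f_i(V)\ne f_i(V_0)$ for some $i$, so $g_n(V)\to0$. Dominated convergence gives the result. $\square$

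**Lemma 5.** *Relate two states $L,L'$ of the same type when $L\approx L'$, and two states $\hat V,\hat W$ of the same type when $V\approx W$. This is a bisimulation on $\mathcal M'_\oplus$.*

*Proof.* The relation is an equivalence, and type labels are clearly matched. The label $\mathit{eval}$ is handled by Lemma 4. It remains to consider $\hat V$ and $\hat W$ with $V\approx W$.

- If one of $V,W$ is a constant, then $V=W$. Indeed, each constant is separated from all other values of its type by one of
$$\mathsf{if}\ [\cdot]=\underline n\ \mathsf{then}\ \underline0\ \mathsf{else}\ \Omega,\qquad\mathsf{if}\ [\cdot]\ \mathsf{then}\ \underline0\ \mathsf{else}\ \Omega,\qquad\mathsf{case}\ [\cdot]\ \mathsf{of}\ \{\mathsf{nil}\to\underline0\mid h::t\to\Omega\}.$$
- Otherwise $\hat V$ and $\hat W$ enable the same labels. Under each label other than the type, their successors are $D[V]$ and $D[W]$, or the unique reducts of these. Here $D$ is one of $[\cdot]U$, $\mathsf{fst}\,[\cdot]$, $\mathsf{snd}\,[\cdot]$, $\mathsf{hd}$, $\mathsf{tl}$. Since $E[D]$ is an evaluation context whenever $E$ is, the successors are related by $\approx$. $\square$

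Say that a type *returns no list* if it is generated by $\theta::=\mathbf{bool}\mid\mathbf{int}\mid\theta\times\theta\mid\rho\to\theta$, with $\rho$ arbitrary.

**Theorem 2 (Full Abstraction).** *Let $\Gamma\vdash M,N:\sigma$, with $\Gamma$ and $\sigma$ arbitrary. Then $M\equiv N$ iff $M$ and $N$ are bisimilar in $\mathcal M'_\oplus$. If $\sigma$ returns no list, the same holds for $\mathcal M_\oplus$.*

*Proof.* One implication is Theorem 1. If $M\equiv N$, then $M\xi\approx N\xi$ for every $\xi$ by Lemma 1. So $M$ and $N$ are bisimilar in $\mathcal M'_\oplus$ by Lemma 5.

The states whose type returns no list are closed under transitions, and the two chains agree on them. Hence the relation of Lemma 5 on these states, extended by the identity elsewhere, is a bisimulation on $\mathcal M_\oplus$. $\square$

### 5.2 The Uncorrected Chain

The restriction in Theorem 2 is exact, and it disappears if the language is given access to what $\mathcal M_\oplus$ observes.

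**Proposition 1.**

1. *At every type which returns a list, some context equivalent programs are not bisimilar in $\mathcal M_\oplus$.*
2. *Extend the language by projections with $\mathsf{head}(H::T)\to H$ and $\mathsf{tail}(H::T)\to T$. Let both evaluate their argument, and reduce to $\Omega$ on $\mathsf{nil}$. Then bisimilarity in $\mathcal M_\oplus$ coincides with context equivalence at all types.*

*Proof.* For point 1, Section 4.3 gives a counterexample at each list type. Placing both programs in $\lambda x.[\cdot]$, $\langle[\cdot],\Omega\rangle$ or $\langle\Omega,[\cdot]\rangle$ yields another counterexample. All types which return a list are reached in this way.

For point 2, Lemmas 1, 2 and 4 are unchanged. Lemma 5 holds for $\mathcal M_\oplus$, with $\mathsf{head}\,[\cdot]$ and $\mathsf{tail}\,[\cdot]$ in place of $\mathsf{hd}$ and $\mathsf{tl}$. Lemma 3 has two new cases. The case $P=E[\mathsf{head}\,x]$ is identical to that of $\mathsf{fst}$. If $P=E[\mathsf{tail}\,x]$, then $P\xi\to(E\xi)[T]$ and $P\zeta\to(E\zeta)[T']$ with $T\sim T'$. Expand both sides by (2), apply the inner hypothesis to $E[t]$ for a fresh $t$, and conclude by Lemma 2.1 and (3). $\square$

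### 5.3 The Asymmetric Case

Lemma 1 also shortens the proof of the negative result of [5], which there passes through an embedding into the untyped calculus. Nothing above depends on this subsection. A *simulation* is a preorder $\precsim$ on states such that, if $s\precsim s'$, then under each label $s$ enters any set with probability at most that with which $s'$ enters its upward closure.

**Proposition 2** ([5]). *With the terms of Section 2, $A\le A_0\oplus A_1$, but no simulation on either chain relates $A$ to $A_0\oplus A_1$.*

*Proof.* Such a simulation would have $\hat A\precsim\hat A_0$, by the label $\mathit{eval}$. Supplying an argument would give $\Omega\oplus I\precsim\Omega$, which $\mathit{eval}$ refutes.

By Lemma 1, $\Omega\le I$. Using the context $(\lambda z.Q)(\lambda y.[\cdot])$, we get $p(Q[A_0/z])\le p(Q[A_1/z])$ for every $Q$ with at most $z$ free. We show by induction on $n$ that every $P$ with at most $z$ free satisfies
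$$p_n(P[A/z])\le\tfrac12p(P[A_0/z])+\tfrac12p(P[A_1/z]).$$
Values and redexes are treated as before. If $P=E[zU]$, put $Q=E[I]$. Then
$$p_{n+1}(P[A/z])\le\tfrac12p_n(Q[A/z])\le\tfrac14p(Q[A_0/z])+\tfrac14p(Q[A_1/z])\le\tfrac12p(Q[A_1/z])=\tfrac12p(P[A_1/z]).$$
Taking $P=E[z]$ gives $p(E[A])\le p(E[A_0\oplus A_1])$, and Lemma 1 applies. $\square$

## 6 A Comparison with Howe's Method

The difficulty in any soundness proof is that bisimilarity compares two functions on the *same* argument, whereas a context passes them *different* arguments. Howe's method builds an auxiliary relation which allows both to differ at once. It must then show that this relation is substitutive and is preserved by every evaluation rule. In Lemma 3 the two changes are made one after the other. The argument is changed by the induction on steps, and the function by the induction on types.

Flows enter [5] because the Howe extension is not an equivalence, so mass must be shared among overlapping sets. We only sum over the classes of an equivalence, where (3) is enough. For completeness, evaluation contexts already have the one property of tests that matters, closure under products. There is thus no need to introduce tests, prove that they characterize bisimilarity, or translate them back into contexts.

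The price is generality. Lemma 3 uses simple types, whereas Howe's method also covers untyped calculi and recursive types, and shows that similarity is a precongruence. Full abstraction for $\mathsf{PCFL}_\oplus$ needs none of this. That bisimilarity in $\mathcal M'_\oplus$ is a congruence now follows from Theorem 2.

## 7 Conclusions

We have proved full abstraction for open terms of $\mathsf{PCFL}_\oplus$ from two inductions on computations and one limit of polynomials. We have also located and repaired a mismatch between the list destructor and the list transitions. Lemmas 1 and 4 use no induction on types, so an equally direct proof for recursive types would mainly require a replacement for the outer induction of Lemma 3. We leave this open.
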